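# Optimal state recovery with additional information gain

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how much information a second measurement can add while approximately restoring a completely unknown pure state disturbed by a given first measurement. For every dimension, measurement operator, success probability, and fidelity, we find the largest Shannon information carried by one preferred outcome or by a family of equivalent outcomes. The optimal operation caps the singular values of the measurement operator. It reaches the postselected fidelity of the Hermitian conjugate measurement with probability one, and its information gain is never smaller and can be larger by a factor proportional to the dimension. For averages over arbitrary outcomes, capping is exactly optimal for the estimation fidelity in all dimensions and for the Shannon information of a qubit. A variant is optimal for the mean Shannon information within a factor of 3.6 in every dimension, and this factor tends to one as the effective rank of the measurement operator grows.

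## 1. Introduction

The disturbance that accompanies a quantum measurement can sometimes be undone [1,2]. If the state change is described by an invertible operator $M$, a second measurement can apply $M^{-1}$ with nonzero probability [2,3], but its success erases what was learned from the first outcome [4]. Terashima and Ueda [5] proposed applying $M^\dagger$ instead. They considered a weak measurement whose fidelity loss exceeds four times that due to its positive part. To second order in the measurement strength, they showed that this Hermitian conjugate measurement raises the fidelity and quadruples the information when its preferred outcome occurs, and that it can raise both on average.

Tight trade-offs among information, fidelity, and reversibility have been studied extensively [6–11]. These relations optimize over the first measurement, and they characterize the second mainly by its probability of exact reversal. Approximate inversion has also been studied as a trade-off between probability and worst-case fidelity [12]. To our knowledge, it has remained open which second measurement best combines recovery and information gain after a *given* $M$.

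In this paper, we address that question for a completely unknown pure state, with no assumption on $M$ or on the finite dimension $d$. We obtain the exact three-way trade-off among success probability, fidelity, and Shannon information for a preferred outcome, and likewise for several equivalent outcomes. We then treat averages over arbitrary outcomes.

The optimal operation can be understood through the singular values of $M$. The inverse makes them all equal, whereas the Hermitian conjugate squares them. Fidelity favors equal singular values, and information favors unequal ones. At a fixed fidelity, it turns out to be best to concentrate the inequality in one large value. One should therefore cut the singular values off at a common level and give the removed weight to a single direction. Letting the outcome select that direction makes the operation deterministic.

Several ingredients come from earlier work. The constraints on singular values are those familiar from pure-state entanglement transformations [13], and the method of averaging over outcomes is due to Banaszek [6]. The information gain is a constant minus the subentropy [14], for which half-line integral formulas are known [15]. Varying three entries at a time is an established way of comparing entropies [16]. When the first measurement is trivial, our optimal singular values reduce to those of Ref. [6], which Terashima [10] identified numerically as extremal for the Shannon information as well. What we add is the solution under the constraints left by an arbitrary first measurement.

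Section 2 sets up the problem, and Section 3 defines the capping measurement. Section 4 proves its optimality and compares it with the Hermitian conjugate measurement. Section 5 treats the mean Shannon information, Section 6 gives spin examples, and Section 7 concludes. Two calculations are left to the appendices.

## 2. Successive Measurements, Fidelity, and Information Gain

Let $|\psi\rangle$ be uniformly distributed over the pure states of a $d$-level system, $d\ge2$. Suppose that a first measurement has given an outcome $m$ with operator $M=UN$, where $U$ is unitary and $N$ is positive. Quantities conditioned on $m$ do not depend on the scale of $M$, so we write

$$
N=\sum_{i=1}^d\lambda_i|i\rangle\langle i|,\qquad \lambda_1\ge\dots\ge\lambda_d\ge0,\qquad \sum_i\lambda_i^2=1. \tag{1}
$$

We perform a second measurement $\{C_\mu\}$ and accept the outcomes in a set $A$. The combined operators $K_\mu=C_\mu M$ obey

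$$
\sum_{\mu\in A}K_\mu^\dagger K_\mu\le N^2. \tag{2}
$$

Conversely, any family obeying Eq. (2) is realized by $C_\mu=K_\mu M^{+}$, where $M^+$ is the pseudoinverse. Indeed, $K_\mu$ vanishes on $\ker M$ and $\sum_{\mu\in A}C_\mu^\dagger C_\mu\le\mathbb 1$, so one failure outcome completes the measurement.

Given $m$, outcome $\mu$ has probability $p_\mu=\mathrm{Tr}\,K_\mu^\dagger K_\mu$. The posterior density of $\psi$ is $Z_\mu(\psi)=d\,\|K_\mu\psi\|^2/p_\mu$, and the information gain in nats is $I(m,\mu)=\int Z_\mu\ln Z_\mu\,d\psi$.

The fidelity $F(m,\mu)$ is the posterior mean of the squared overlap between the initial and final states. This is the convention of Refs. [6–11], whereas Ref. [5] averages the unsquared overlap. The estimation fidelity $G(m,\mu)$, another measure of information, is the posterior mean of the squared overlap between $\psi$ and the best guess for it.

Let $k_\mu$ be the vector of singular values of $K_\mu$. Such vectors are always listed in nonincreasing order. It is known [6,9] that

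$$
F(m,\mu)=\frac{1+|\mathrm{Tr}\,K_\mu|^2/p_\mu}{d+1}\le F(k_\mu),\qquad G(m,\mu)=G(k_\mu), \tag{3}
$$

with equality for positive $K_\mu$. Here, with the Euclidean norm $\|k\|$,

$$
F(k)=\frac{1+(\sum_ik_i)^2/\|k\|^2}{d+1},\qquad G(k)=\frac{1+k_1^2/\|k\|^2}{d+1}. \tag{4}
$$

Allowing several operators per outcome brings no advantage, since the square root of the corresponding effect gives the same information and at least the same fidelity [7].

To express the information, take independent exponential variables $X_i$ of mean one, and define

$$
W_k=\sum_i\frac{k_i^2}{\|k\|^2}X_i,\qquad L_k(\xi)=\mathbb E\,e^{-\xi W_k}=\prod_i\Bigl(1+\frac{\xi k_i^2}{\|k\|^2}\Bigr)^{-1}. \tag{5}
$$

Then $I(m,\mu)=I(k_\mu)$, where (see Appendix A)

$$
I(k)=\mathbb E[W_k\ln W_k]-\eta_d=\int_0^\infty\frac{L_k(\xi)-e^{-\xi}}{\xi^2}\,d\xi-\eta_d. \tag{6}
$$

The constant $\eta_d=\sum_{n=1}^d1/n-\ln d-\gamma$, with Euler's constant $\gamma$, is positive and tends to zero as $d\to\infty$.

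Define the tail sums $T_l(k)=\sum_{i\ge l}k_i^2$. Suppose that $k\ne k'$ have the same norm and that $T_l(k)\le T_l(k')$ for all $l$. Karamata's inequality for the strictly concave functions $\sqrt x$ and $\ln(1+\xi x)$ then gives the first two of the relations

$$
F(k)<F(k'),\qquad I(k)>I(k'),\qquad G(k)\ge G(k'), \tag{7}
$$

and the third follows from $l=2$. In particular, operators of rank one give the largest information,

$$
I_{\max}=1-\gamma-\eta_d=\ln d-\sum_{n=2}^d\frac1n. \tag{8}
$$

We judge a second measurement by its success probability and its conditional means,

$$
P=\sum_{\mu\in A}p_\mu,\qquad F'=\frac1P\sum_{\mu\in A}p_\mu F(m,\mu), \tag{9}
$$

with $I'$ and $G'$ defined in the same way. We call outcomes *equivalent* if their vectors $k_\mu$ are proportional.

## 3. Capping Measurement

Fix $0<P\le1$. For a cap $t\in[0,\lambda_1]$, put

$$
b_i=\min(\lambda_i,t),\qquad h=\sum_ib_i^2,\qquad \Delta=P-h, \tag{10}
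$$

and $N_t=\sum_ib_i|i\rangle\langle i|$. Since $h$ increases strictly from 0 to 1, there is a unique cap $t_P$ with $h=P$. We take $0\le t\le t_P$, so that $0\le\Delta\le1-h$.

The *capping measurement* has at most $d$ accepted outcomes, with combined operators

$$
K_l=\sqrt{w_l}\,\bigl(N_t^2+\Delta\,|l\rangle\langle l|\bigr)^{1/2},\qquad w_l=\frac{\lambda_l^2-b_l^2}{1-h}. \tag{11}
$$

If $h=1$, we set $w_1=1$ and the other weights to zero, so that $K_1=N$. Otherwise,

$$
\sum_lK_l^2=N_t^2+\frac{\Delta}{1-h}\,(N^2-N_t^2)\le N^2. \tag{12}
$$

Thus Eq. (2) holds, and taking the trace shows that the success probability is $P$. For $P=1$, Eq. (12) is an equality, so the measurement succeeds for every input state.

A nonzero $w_l$ requires $b_l=t$. All accepted outcomes are therefore equivalent, with singular values proportional to

$$
k^*(t)=\bigl(\sqrt{t^2+\Delta},\,b_2,\dots,b_d\bigr). \tag{13}
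$$

There is also a version with a single preferred outcome. Starting from the weights $b_i^2$, we distribute $\Delta$ over the levels $1,2,\dots$ in turn, filling each up to $\lambda_i^2$ before going to the next. This gives

$$
k^\circ(t)=(\lambda_1,\dots,\lambda_{r-1},\,x,\,b_{r+1},\dots,b_d),\qquad b_r\le x\le\lambda_r, \tag{14}
$$

with $\|k^\circ\|^2=P$. The operator $K=\sum_ik_i^\circ|i\rangle\langle i|$ obeys Eq. (2).

For $l\ge2$, the tail sums

$$
T_l(k^*)=T_l(b),\qquad T_l(k^\circ)=\max\Bigl\{T_l(b),\ P-\sum_{i<l}\lambda_i^2\Bigr\} \tag{15}
$$

are nondecreasing in $t$. By Eq. (7), lowering the cap strictly lowers the fidelity and strictly raises the information whenever it changes the vector. Both families are continuous in $t$, and they coincide at $t=t_P$.

## 4. Optimal Recovery and Information Gain at Any Measurement Strength

Our main result is the following. Every second measurement with success probability $P$ satisfies

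$$
F'\le F\bigl(k^*(t_P)\bigr). \tag{16}
$$

Moreover, for each $t\in[0,t_P]$:

**(i)** *If one outcome is accepted and $F'\ge F(k^\circ(t))$, then $I'\le I(k^\circ(t))$.*

**(ii)** *If the accepted outcomes are equivalent and $F'\ge F(k^*(t))$, then $I'\le I(k^*(t))$.*

**(iii)** *For any set of accepted outcomes, $F'\ge F(k^*(t))$ implies $G'\le G(k^*(t))$. If $d=2$, it also implies $I'\le I(k^*(t))$.*

The bounds for $t=0$ hold without any condition on $F'$. The measurements of Section 3 attain all the bounds, so these statements give the entire trade-off curves. Equality in (i) or (ii) requires singular values proportional to $k^\circ(t)$ or $k^*(t)$, respectively.

To prove this, we first reduce a measurement to the single vector

$$
\bar k_i=\Bigl(\sum_{\mu\in A}k_{\mu i}^2\Bigr)^{1/2},\qquad \|\bar k\|^2=P. \tag{17}
$$

Minkowski's inequality gives $\sum_\mu(\sum_ik_{\mu i})^2\le(\sum_i\bar k_i)^2$, and hence $F'\le F(\bar k)$. Also $G'=G(\bar k)$, and for equivalent outcomes $I'=I(\bar k)$.

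Ky Fan's minimum principle gives $T_l(k_\mu)\le\sum_{i\ge l}\langle i|K_\mu^\dagger K_\mu|i\rangle$. By Eq. (2), the vector $k=\bar k$ therefore satisfies

$$
T_l(k)\le T_l(\lambda)\qquad(l=1,\dots,d). \tag{18}
$$

For one accepted outcome, Eq. (2) and the monotonicity of eigenvalues give the stronger condition

$$
k_i\le\lambda_i\qquad(i=1,\dots,d). \tag{19}
$$

We are thus led to maximize $I(k)$ subject to $\|k\|^2=P$, a lower bound $F(k)\ge F_0$, and either Eq. (18) or Eq. (19). By compactness, a maximizer exists whenever the constraints can be met.

The key tool is an *exchange* among three entries $u\ge v>w\ge0$. As shown in Appendix A, one can raise $u$ and $w$ and lower $v$ by arbitrarily small amounts while keeping their sum and their sum of squares fixed. Doing so strictly increases $I$, whatever the other entries are. Since the exchange preserves $P$ and $F$, no exchange can be admissible at a maximizer.

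Consider a maximizer $k$ under Eq. (19). If $k_i=\lambda_i$ for all $i<d$, then $k=k^\circ(0)$. Otherwise, let $r<d$ be the first index with $k_r<\lambda_r$, and put $t'=k_{r+1}$. Every $l>r$ has $k_l\le\min(\lambda_l,t')$, with equality for $l=r+1$. If the inequality were strict for some $l>r+1$, a small exchange among $(k_r,k_{r+1},k_l)$ would preserve Eq. (19), as would reordering the entries afterwards. Hence equality holds for all $l>r$, and $k=k^\circ(t')$.

Next consider a maximizer $k$ under Eq. (18). Let $\delta_l=T_l(\lambda)-T_l(k)\ge0$, with $\delta_{d+1}=0$. If $k_j>k_{j+1}$ for some $2\le j<d$, a small exchange among $(k_1,k_j,k_{j+1})$ preserves the ordering, and the only tail sum it increases is $T_{j+1}$. Therefore,

$$
k_j>k_{j+1}\ \Longrightarrow\ \delta_{j+1}=0\qquad(2\le j<d). \tag{20}
$$

Divide $\{2,\dots,d\}$ into maximal runs on which $k_i$ is constant. A run $\{p,\dots,q\}$ has $\delta_{q+1}=0$, so $\lambda_q^2-k_q^2=\delta_q\ge0$. Thus $\lambda_i\ge k_i$ throughout the run. Every run except the first also has $\delta_p=0$, which forces $\lambda_i=k_i$ throughout that run. With $t'=k_2$, we obtain $k_i=\min(\lambda_i,t')$ for all $i\ge2$, that is, $k=k^*(t')$.

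In both cases $t'\le\lambda_1$ and $\sum_i\min(\lambda_i,t')^2\le P$, so $t'\le t_P$. Every maximizer thus lies in the corresponding family of Section 3. Choosing $F_0=F(\bar k)$ and using the monotonicity along the families proves Eq. (16) and the assertion about $t=0$. Choosing $F_0$ to be the fidelity at cap $t$, the same monotonicity shows that the vector at cap $t$ is the only maximizer. This proves (i) and (ii).

The exchange used for Eq. (20) also strictly increases $k_1$. The same argument therefore applies to $G$ and proves the first part of (iii).

For $d=2$, Banaszek [7] proved that $I(k)=\chi(F(k))$ for a decreasing concave function $\chi$ on $[2/3,1]$. Jensen's inequality and Eq. (3) then give

$$
I'\le\chi\Bigl(\frac1P\sum_{\mu\in A}p_\mu F(k_\mu)\Bigr)\le\chi\bigl(F(k^*(t))\bigr)=I(k^*(t)), \tag{21}
$$

which completes the proof.

We now compare capping with the Hermitian conjugate measurement. Its preferred outcome has $C=\kappa M^\dagger$ with $|\kappa|\le1/\lambda_1$, so $K=\kappa N^2$. The probability is at most $\sum_i\lambda_i^4/\lambda_1^2$, which is less than one unless all nonzero $\lambda_i$ are equal. The normalized singular values are

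$$
k_i^{\rm H}=\lambda_i^2/n,\qquad n^2=\sum_i\lambda_i^4. \tag{22}
$$

They obey Eq. (18), because the mean of $\lambda_i^2$ with weights $\lambda_i^2$ is no larger on a tail than on the whole index set. Taking $P=1$, continuity and the optimization above give a cap $t$ with

$$
F(k^*(t))=F(k^{\rm H}),\qquad I(k^*(t))\ge I(k^{\rm H}). \tag{23}
$$

*Capping therefore achieves with certainty at least what the Hermitian conjugate measurement achieves upon success.*

The inequality in Eq. (23) is strict whenever $\lambda_2>\lambda_i>0$ for some $i$, which is the generic situation for $d\ge3$. Indeed, equality would require $k^{\rm H}=k^*(t)$. Then $k_i^{\rm H}<k_2^{\rm H}\le t$ would give $k_i^{\rm H}=\lambda_i$, so $n=\lambda_i$. But this makes $k_2^{\rm H}>\lambda_2$, contrary to Eq. (13).

We also obtain an exact criterion for simultaneous gain. *A second measurement with $P=1$ can increase both the mean fidelity and the mean information if and only if $M$ has rank at least two and is not a complex multiple of a positive operator.* For necessity, a rank-one $M$ already gives $I_{\max}$, and a multiple of a positive operator already attains the bound (16), as is also known from Ref. [11]. In all other cases $|\mathrm{Tr}\,M|<\sum_i\lambda_i$ and $\lambda_2>0$. Since $k^*(\lambda_2)=\lambda$, a cap slightly below $\lambda_2$ then increases both quantities for every outcome.

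## 5. Mean Information Gain for Arbitrary Outcomes

For $d\ge3$, mixing inequivalent outcomes can increase the mean Shannon information, as already happens without a first measurement [10]. We therefore consider a *split* version of capping, in which the removed weight produces separate outcomes:

$$
K_0=N_t,\qquad K_l=\sqrt{w_l\Delta}\,|l\rangle\langle l|\quad(l=1,\dots,d). \tag{24}
$$

The squares of these operators have the same sum as in Eq. (12). With $B=\sum_ib_i$, their mean fidelity and information are

$$
F_{\rm s}=\frac{1+(B^2+\Delta)/P}{d+1},\qquad I_{\rm s}=\frac{h\,I(b)+\Delta I_{\max}}{P}. \tag{25}
$$

As $t$ runs over $(0,t_P]$, $F_{\rm s}$ takes every attainable value above $2/(d+1)$. Let $\epsilon=t^2/h$. Since $h/t^2$ is nonincreasing in $t$, we have $\epsilon\le\lambda_1^2$.

**(iv)** *Every second measurement with success probability $P$ and $F'\ge F_{\rm s}$ satisfies*

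$$
P\,I'\le h\,I(b)+\Delta\,\min\bigl\{3.6\,I_{\max},\ I_{\max}+6\sqrt\epsilon\bigr\}. \tag{26}
$$

Thus $I_{\rm s}$ is always within a factor of 3.6 of the optimum. Since $I_{\max}\ge\ln2-1/2$, its relative error is also $O(\lambda_1)$, uniformly in all other parameters. The split measurement is therefore asymptotically optimal as the effective rank $1/\lambda_1^2$ grows.

To prove Eq. (26), we discard the indices with $\lambda_i=0$, at which all $k_{\mu i}$ vanish by Eq. (18). Equation (6) can be written as

$$
\|k\|^2I(k)=\sum_if_ik_i^2+\|k\|^2D(k), \tag{27}
$$

where $f_i=\mathbb E[X_i\ln W_b]-\eta_d$ and $D(k)=\mathbb E[W_k\ln(W_k/W_b)]\ge0$.

Let $\varphi$ be the angle between $k$ and $b$, and put $c=\min\{1,\,1-\gamma+5\sqrt\epsilon\}$. Appendix B proves that

$$
D(k)\le c\sin^2\varphi,\qquad f_1\le\epsilon-\eta_d,\qquad y_i\equiv f_i+\frac{ct}{b_i}\ \text{ is nondecreasing in } i. \tag{28}
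$$

For $a=\sum_ik_i/B$, we have

$$
\|k\|^2\sin^2\varphi\le\|k-ab\|^2\le\sum_i\frac t{b_i}(k_i-ab_i)^2=\sum_i\frac t{b_i}k_i^2-\frac tB\Bigl(\sum_ik_i\Bigr)^2. \tag{29}
$$

The condition $F'\ge F_{\rm s}$ implies $\sum_{\mu\in A}(\sum_ik_{\mu i})^2\ge B^2+\Delta$. Summing Eq. (27) over the accepted outcomes thus yields

$$
P\,I'\le\sum_iy_i\bar k_i^2-\frac{ct}B\,(B^2+\Delta). \tag{30}
$$

The sequence $y_i$ is constant on the levels with $b_i=t$, and $T_l(\lambda)=T_l(b)$ for every $l$ beyond them. Summation by parts and Eq. (18) therefore give

$$
\sum_iy_i\bar k_i^2=y_1P+\sum_{l\ge2}(y_l-y_{l-1})\,T_l(\bar k)\le y_1\Delta+\sum_iy_ib_i^2. \tag{31}
$$

Since $y_1=f_1+c$ and $\sum_iy_ib_i^2=hI(b)+ctB$, it follows that

$$
P\,I'\le h\,I(b)+\bigl[f_1+c\,(1-t/B)\bigr]\Delta. \tag{32}
$$

By Eqs. (8) and (28), the bracket is at most $I_{\max}+6\sqrt\epsilon$. It is also at most $I_{\max}+1-1/d$, because $B\le dt$ and because Eq. (27) with $k=(1,0,\dots,0)$ gives $f_1\le I_{\max}$. Finally,

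$$
I_{\max}=\sum_{n=2}^d\Bigl[\ln\frac n{n-1}-\frac1n\Bigr]\ge\sum_{n=2}^d\frac{2\ln2-1}{n(n-1)}=(2\ln2-1)\Bigl(1-\frac1d\Bigr). \tag{33}
$$

Here the terms with $n=2$ are equal, and for $n\ge3$ the term on the left exceeds $1/(2n^2)+1/(3n^3)>0.4/[n(n-1)]$. Since $1+1/(2\ln2-1)<3.6$, Eq. (26) follows.

## 6. Example: Spin Measurement with Ising Coupling

We take the Ising-type model of Ref. [5] with a spin-$1/2$ probe and outcome $m=1/2$. For a system of spin $s$, so that $d=2s+1$,

$$
M\propto e^{-igS_z}\cos\frac\theta2-i\,e^{igS_z}\sin\frac\theta2,\qquad N^2\propto\mathbb 1+\sin\theta\,\sin(2gS_z), \tag{34}
$$

where $g$ is the coupling strength and $\theta$ specifies the probe state. All operators of the capping measurement can be chosen as functions of $S_z$.

First let $s=1$, $\theta=\pi/6$, and $g=\pi/4$. Then $(\lambda_i^2)=(3,2,1)/6$ and $k^{\rm H}=(3,2,1)/\sqrt{14}$. The cap $t=(2-1/\sqrt3)/\sqrt{14}$ lies below $\lambda_3$, and for $P=1$ it gives

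$$
k^*=\frac1{\sqrt{14}}\Bigl(2+\frac2{\sqrt3},\ 2-\frac1{\sqrt3},\ 2-\frac1{\sqrt3}\Bigr). \tag{35}
$$

With $q_i=k_i^2/\|k\|^2$, the information for $d=3$ has the closed form [9]

$$
I=\ln3-\frac56+\sum_i\frac{q_i^3\ln q_i}{\prod_{j\ne i}(q_i-q_j)}, \tag{36}
$$

taken as a limit at coinciding entries. Equations (3), (4), and (36) give the following values.

| Operation after $M$ | Probability | Fidelity | Information |
|---|---|---|---|
| None | 1 | $(3+\sqrt2)/6\approx0.736$ | $0.021$ |
| Hermitian conjugate, preferred outcome | at most $7/9$ | $25/28\approx0.893$ | $0.064$ |
| Capping, every outcome | 1 | $25/28$ | $0.078$ |

The advantage is unbounded for large spins. Let $\theta=\pi/2$, $g=2\pi/d$, and $d\ge5$. Then $M$ equals $\sqrt{2/d}\,\cos(gS_z-\pi/4)$ up to a phase. It is traceless, so the fidelity after the first measurement is $1/(d+1)$.

The squares and fourth powers of the cosines sum to $d/2$ and $3d/8$. As $d\to\infty$, the preferred outcome of the Hermitian conjugate measurement thus has fidelity tending to $2/3$ and largest probability tending to $3/4$. Its information vanishes, since $w\ln w\le w^2-w$ gives

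$$
I(k^{\rm H})\le\sum_i(k_i^{\rm H})^4\le(k_1^{\rm H})^2\le\frac8{3d}. \tag{37}
$$

Now apply capping with $P=1$ and $t=\sqrt{3/(2d)}$. The sums over levels become averages of $\min(|\cos\phi|,\sqrt3/2)$ and of its square, so

$$
F(k^*)\to2\Bigl(\frac1\pi+\frac{\sqrt3}6\Bigr)^2\approx0.737,\qquad \Delta\to\Delta_\infty=\frac{\sqrt3}{2\pi}-\frac16\approx0.109. \tag{38}
$$

Put $W=1-\Delta_\infty+\Delta_\infty X_1$. Conditioning on $X_1$ in Eq. (6) and using Jensen's inequality gives $\liminf I(k^*)\ge\mathbb E[W\ln W]>0$. Capping thus has a higher probability, a higher fidelity, and an information gain larger by at least a constant times $d$.

At the same limiting fidelity, the split measurement has mean information tending to $(1-\gamma)\Delta_\infty\approx0.046$. Since $\epsilon\le2/d$, Eq. (26) shows that this limit is optimal.

## 7. Conclusion and Discussion

We have found the second measurements that give the most information at a prescribed success probability and recovery fidelity after an arbitrary first measurement. The solution is exact for the Shannon information of a preferred outcome or of equivalent outcomes, for the mean estimation fidelity, and for the mean Shannon information of a qubit. For the mean Shannon information at finite $d\ge3$, we have bounded the optimum by Eqs. (25) and (26) but have not determined it exactly.

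These optimality statements use the uniform ensemble, but simultaneous gain with certainty does not need it. Consider, as in Ref. [5], a finite set of equiprobable pure states labeled by $a$, and let $M$ be invertible. If at least three states are distinct, three of their projectors are linearly independent, since a relation would make one a convex combination of the other two. There is then a Hermitian $H$, whose expectation values $\langle H\rangle_a$ are not all zero, such that

$$
\sum_a\langle H\rangle_a=\sum_a\langle H\rangle_a\ln\langle N^2\rangle_a=0. \tag{39}
$$

Take $K_\pm=[(N^2\pm\nu H)/2]^{1/2}$ with small $\nu>0$. By Eq. (39), each outcome increases the information by the relative entropy between the new and old posteriors, which is positive. As $\nu\to0$, its fidelity tends to that of $N$, in either convention for the overlap. Both quantities therefore increase for both outcomes whenever $N$ has a higher fidelity than $M$. Neither weakness nor the factor of four in Ref. [5] is required. This choice of $H$ parallels the unbiased measurements used for deterministic purification [17].

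We have placed no restriction on the available interactions. Capping uses $U^\dagger$ and a measurement diagonal in the eigenbasis of $N$, whereas the Hermitian conjugate measurement can sometimes reuse the original apparatus. Under such experimental constraints, our bounds show how far a feasible scheme is from the optimum.

## Appendix A. Calculation of the Information Gain and Its Variation

Let $z_i$ be independent standard complex Gaussian variables, and put $X_i=|z_i|^2$. The state $\psi=z/\|z\|$ is uniform and independent of $R=\sum_iX_i/d$, which has mean one. In the eigenbasis of $K^\dagger K$, we have $W_k=R\,Z(\psi)$. Hence $\mathbb E[W_k\ln W_k]=I(k)+\mathbb E[R\ln R]$, and the gamma distribution of $R$ gives $\mathbb E[R\ln R]=\eta_d$.

The second form of Eq. (6) follows by averaging the identity

$$
w\ln w=\int_0^\infty\frac{e^{-\xi w}-1+w(1-e^{-\xi})}{\xi^2}\,d\xi. \tag{A1}
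$$

Both sides of this identity vanish at $w=0$ and $w=1$ and have second derivative $1/w$. For fixed $w$ the integrand has one sign, so Fubini's theorem applies.

We now establish the exchange used in Section 4, normalizing $\|k\|=1$. Given entries $u\ge v>w\ge0$, replace them with the roots $x_1,x_2,x_3$ of

$$
(x-u)(x-v)(x-w)=\tau. \tag{A2}
$$

For small $\tau>0$, one root lies just above $u$, one just below $v$, and one just above $w$. Their elementary symmetric polynomials $e_1$ and $e_2$ are unchanged, so their sum and sum of squares are fixed. The third polynomial is $e_3=uvw+\tau>0$.

The three roots enter $1/L_k$ through the factor

$$
\Pi(\xi)=\prod_{j=1}^3(1+\xi x_j^2)=(1-e_2\xi)^2+\xi(e_1-e_3\xi)^2. \tag{A3}
$$

Differentiating Eq. (6) gives

$$
\frac{dI}{d\tau}=2\int_0^\infty\frac{e_1-e_3\xi}{\Pi(\xi)}\,L_k(\xi)\,d\xi. \tag{A4}
$$

Differentiation under the integral is justified for $\tau>0$ by $L_k\le1$ and $\Pi\ge1+e_3^2\xi^3$.

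The integrand changes sign, so we need one more identity. The function $\zeta/\prod_j(1-ix_j\zeta)$ has no poles in the closed upper half-plane and decays as $|\zeta|^{-2}$. Its integral along the real axis is therefore zero. Taking the imaginary part and substituting $\xi=\zeta^2$ yields

$$
\int_0^\infty\frac{\sqrt\xi\,(e_1-e_3\xi)}{\Pi(\xi)}\,d\xi=0. \tag{A5}
$$

With $\xi_0=e_1/e_3$, Eq. (A4) can thus be written as

$$
\frac{dI}{d\tau}=2\int_0^\infty\frac{\sqrt\xi\,(e_1-e_3\xi)}{\Pi(\xi)}\left[\frac{L_k(\xi)}{\sqrt\xi}-\frac{L_k(\xi_0)}{\sqrt{\xi_0}}\right]d\xi. \tag{A6}
$$

Since $L_k(\xi)/\sqrt\xi$ is strictly decreasing, the bracket has the same sign as $e_1-e_3\xi$. Hence $dI/d\tau>0$. Continuity at $\tau=0$ shows that the exchange strictly increases $I$.

## Appendix B. Estimates of the Relative Entropy

This appendix proves Eq. (28). We rescale $k$ and $b$ to unit vectors, and $t$ together with $b$, so that $\epsilon=t^2=\max_ib_i^2$. Let $r$ be the number of retained indices. We use $\mathbb E[X\ln X]=1-\gamma$ and $\mathbb E\ln X=-\gamma$ for an exponential variable of mean one.

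If $0\le a_i\le\epsilon$, concavity of the logarithm gives $\prod_i(1+\xi a_i)\ge(1+\xi\epsilon)^{\sum_ia_i/\epsilon}$. Integrating the reciprocal, we find for $\sum_ia_i>\epsilon$ that

$$
\mathbb E\,\frac1{\sum_ia_iX_i}\le\frac1{\sum_ia_i-\epsilon}. \tag{B1}
$$

We begin with the statements about $f_i$. Let $X'$ and $X''$ be further independent exponential variables, and put $f(x)=\mathbb E\ln(W_b+xX')$. Weighting an exponential variable by its own value turns it into a sum of two independent copies, so $f_i=f(b_i^2)-\eta_d$. Jensen's inequality gives $f_1\le\ln(1+\epsilon)-\eta_d\le\epsilon-\eta_d$.

For $0<x\le\epsilon$, the same weighting and Eq. (B1) give

$$
xf'(x)=\mathbb E\,\frac{xX'}{W_b+xX'}\le\mathbb E\,\frac{\epsilon X'}{W_b+\epsilon X'}=\mathbb E\,\frac{\epsilon}{W_b+\epsilon X'+\epsilon X''}\le\frac\epsilon{1+\epsilon}\le\frac c2. \tag{B2}
$$

The last step uses $2\epsilon/(1+\epsilon)\le\sqrt\epsilon\le c$. For $i<j$, integration gives $f_i-f_j\le c\ln(b_i/b_j)\le c\,(t/b_j-t/b_i)$. Thus $y_i$ is nondecreasing.

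Next we show that $D(k)\le\sin^2\varphi$. With $\omega=e^{2\pi i/r}$ and the Gaussian variables of Appendix A, put $\alpha_n=\sum_j\omega^{nj}k_jz_j$ and $\beta_n=\sum_j\omega^{nj}b_jz_j$. Then $W_k$ and $W_b$ are the averages of $|\alpha_n|^2$ and $|\beta_n|^2$ over $n=1,\dots,r$.

Each pair $(\alpha_n,\beta_n)$ consists of standard complex Gaussian variables with correlation $\cos\varphi$. The conditional mean of $|\alpha_n|^2$ given $\beta_n$ is therefore $|\beta_n|^2\cos^2\varphi+\sin^2\varphi$. By the log-sum inequality,

$$
D(k)\le\mathbb E\Bigl[|\alpha_1|^2\ln\frac{|\alpha_1|^2}{|\beta_1|^2}\Bigr]=(1-\gamma)-\bigl[(1-\gamma)\cos^2\varphi-\gamma\sin^2\varphi\bigr]=\sin^2\varphi. \tag{B3}
$$

It remains to obtain the constant $1-\gamma+5\sqrt\epsilon$. We may assume $\epsilon\le1/25$, since otherwise this constant exceeds one, and we may assume $\varphi>0$. Write $k=b\cos\varphi+v\sin\varphi$, where $v$ is a real unit vector orthogonal to $b$. Then

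$$
W_k=\widetilde W+2Y\cos\varphi\sin\varphi,\qquad \widetilde W=W_b\cos^2\varphi+W_v\sin^2\varphi,\qquad Y=\sum_ib_iv_iX_i. \tag{B4}
$$

Put $\epsilon'=\epsilon/(1-\epsilon)$. Convexity gives $\mathbb E[W_v\ln W_v]\le1-\gamma$, and Eq. (B1) gives $-f(b_i^2)\le-f(0)\le\mathbb E[1/W_b]-1\le\epsilon'$. Using convexity again, we obtain

$$
\widetilde D\equiv\mathbb E\Bigl[\widetilde W\ln\frac{\widetilde W}{W_b}\Bigr]\le\sin^2\varphi\ \mathbb E\Bigl[W_v\ln\frac{W_v}{W_b}\Bigr]\le(1-\gamma+\epsilon')\sin^2\varphi. \tag{B5}
$$

Under the weight $e^{-\xi W_b}$, the $X_i$ are independent exponential variables with means $n_i=1/(1+\xi b_i^2)$. Hence

$$
V\equiv\mathbb E\,\frac{Y^2}{W_b}=\int_0^\infty L_b(\xi)\Bigl[\sum_ib_i^2v_i^2n_i^2+\Bigl(\sum_ib_iv_in_i\Bigr)^2\Bigr]d\xi. \tag{B6}
$$

The first term in the bracket is at most $\epsilon$. Since $\sum_ib_iv_i=0$, the Cauchy–Schwarz inequality bounds the second by $\sum_ib_i^2(1-n_i)^2\le\epsilon\sum_i(1-n_i)=-\epsilon\,\xi L_b'/L_b$. Integration by parts and Eq. (B1) then give $V\le2\epsilon'$.

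Let $\rho=\widetilde W/W_b\ge\cos^2\varphi$. We decompose the relative entropy as

$$
D(k)=\mathbb E\Bigl[W_k\ln\frac{W_k}{\widetilde W}\Bigr]+\widetilde D+2\cos\varphi\sin\varphi\ \mathbb E[Y\ln\rho]. \tag{B7}
$$

The first term is at most $\mathbb E[(W_k-\widetilde W)^2/\widetilde W]\le4V\sin^2\varphi$. For the last term, note that

$$
\rho\ln\rho-\rho+1=\int_0^{\ln\rho}xe^x\,dx\ge\tfrac12\cos^2\varphi\,(\ln\rho)^2. \tag{B8}
$$

Multiplying by $W_b$ and averaging gives $\cos^2\varphi\ \mathbb E[W_b(\ln\rho)^2]\le2\widetilde D$. By the Cauchy–Schwarz inequality, $\cos\varphi\,|\mathbb E[Y\ln\rho]|\le(2V\widetilde D)^{1/2}$. Combining these estimates,

$$
\frac{D(k)}{\sin^2\varphi}\le1-\gamma+9\epsilon'+4\sqrt{\epsilon'(1-\gamma+\epsilon')}. \tag{B9}
$$

For $\epsilon\le1/25$, the last two terms are at most $2\sqrt\epsilon$ and $3\sqrt\epsilon$, respectively. This completes the proof of Eq. (28).
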